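\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\boldsymbol{1}_{\{#1\}}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}

\title[Speed functions of random walks on semigroups]{A characterization of the speed functions of random walks on semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
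We determine, up to multiplicative constants, all speed functions of finitely supported random walks on finitely generated semigroups. A non-decreasing function occurs if and only if it is equivalent to a concave function which is affine wherever it lies below $\log n$. In general, speed functions are sums of Poisson averages of certain subadditive functions, and they can be far from monotone. We also prove a sharp gap theorem: the speed of a simple random walk with $d$ generators is either bounded or infinitely often at least $(\frac12-o(1))\log_d n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a semigroup, and let $\mu$ be a probability measure whose support is a finite generating set of $S$. The associated random walk is $R_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. Its \textbf{speed} is the expected word length $\ell(n)=\E|R_n|$. We call a function $f\colon\N\to[1,\infty)$ \textbf{realizable} if $f\asymp 1+\ell$ for some such walk.

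For symmetric walks on groups, the problem of describing the possible speeds goes back to Vershik (see \cite{AV}). Lee--Peres \cite{LP} proved that $\ell(n)\gtrsim\sqrt n$ on every infinite group. Following examples of Erschler \cite{Er} and Amir--Vir\'ag \cite{AV}, Brieussel--Zheng \cite{BZ} realized every $f$ for which $f(n)/\sqrt n$ and $n/f(n)$ are non-decreasing.

The problem for semigroups was taken up by Blachar--Greenfeld \cite{BG}. Their main theorem states that $\limsup_n\log_n\ell(n)$ can be any $\alpha\in[0,1]$. This concerns only the upper exponent: for $0<\alpha<1$, the speed in their examples oscillates and is not equivalent to $n^\alpha$. They also showed that an unbounded speed can be arbitrarily small along a subsequence.

In this paper we determine all realizable functions. The answer is simplest in the monotone case. Above the graph of the logarithm the only constraint is concavity, while below it a speed function has to follow chords.

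\begin{thmA}[Monotone speed functions]
A non-decreasing function $f\colon\N\to[1,\infty)$ is realizable if and only if $f\asymp h$ for a concave function $h\colon[0,\infty)\to[1,\infty)$ which is affine on every interval on which $h(t)<\log t$.
\end{thmA}

Thus $n^\alpha$ is realizable for every $\alpha\in[0,1]$, and so is every non-decreasing subadditive $f\gtrsim\log n$. On the other hand, no speed has the order of $\sqrt{\log n}$ or of $\log\log n$.

We now remove the monotonicity assumption. Let $\Pi(t)$ denote a Poisson variable with mean $t$. An \textbf{elementary function of rate $\lambda>0$} is a function $n\mapsto\E\, g(\Pi(\lambda n))$, where $g\colon\Z_{\ge0}\to[0,\infty)$ is subadditive, $g(0)=0$, $g(1)=\log(2+1/\lambda)$, and for some $J\in\N\cup\{\infty\}$,
\[
g(j)\ge\log(2+j/\lambda)\quad\text{for }1\le j\le J,\qquad g(j)=g(J)\quad\text{for }j\ge J.
\]

\begin{thmB}[All speed functions]
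For $f\colon\N\to[1,\infty)$, the following are equivalent.
\begin{enumerate}
\item $f$ is realizable.
\item $f(n)\asymp\E|R_n|$ for the simple random walk on a semigroup with two generators.
\item $f\asymp1+\sum_kf_k$ for a finite or infinite sequence of elementary functions $f_0,f_1,\dots$ whose rates satisfy $\lambda_{k+1}\le\lambda_k/2$.
\end{enumerate}
\end{thmB}

For instance, the speed can fall infinitely often from $n^{1-o(1)}$ at time $n$ to $O(\log n)$ at time $4n$ (Example~\ref{ex:drop}).

By \cite[Theorem B]{BG}, there is no universal lower bound, tending to infinity, which unbounded speeds satisfy at all large times. There is one which they satisfy infinitely often, and we find it with the optimal constant.

\begin{thmC}[The logarithmic gap]
For a simple random walk on a semigroup $S$ with $d\ge2$ generators, either $aSa$ is finite for some $a\in S$ and the speed is bounded, or
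\[
\limsup_{n\to\infty}\frac{\E|R_n|}{\log_dn}\ge\frac12 .
\]
For every $d\ge2$ there is a semigroup for which equality holds.
\end{thmC}

We take from \cite{BG} the idea of cutting a random word at a separator and using rare blocks to mark time scales. The new feature of our construction is a family of counters with shortcuts of prescribed lengths. Summing over scales is reminiscent of the diagonal products in \cite{BZ}. The restrictions below $\log n$ come from a quantitative counterpart of the classical fact that a positive recurrent walk lives on a completely simple ideal with finite subgroups \cite{HM}, a fact which is applied to bounded speed in \cite[Section 8]{BG}.

\medskip
\noindent\emph{Structure of the paper.} Section~\ref{sec2} contains preliminaries. Section~\ref{sec3} introduces our semigroups, and Section~\ref{sec4} uses them to realize sums of elementary functions. Section~\ref{sec5} describes an arbitrary walk near a time at which its speed is much smaller than $\log n$. Theorems A and B are proved in Section~\ref{sec6}, and Theorem C in Section~\ref{sec7}. The appendix contains a lemma on Gaussian averages.

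\medskip
\noindent\emph{Conventions.} All semigroups are monoids, and $\log=\log_2$. The notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Implied constants may depend on the walk or on the function being realized, but not on the time or on the indices $j,k$. We write $\E[Y;A]$ for $\E[Y\boldsymbol 1_A]$.

\section{Preliminaries on words and random walks}\label{sec2}

Let $\Sigma$ be the support of $\mu$, and fix $d\ge2$ with $\mu\ge1/d$ on $\Sigma$. Word lengths are taken with respect to $\Sigma$; another finite generating set would change them by a bounded factor. The ball $B_r=\{a:|a|\le r\}$ has at most $2d^r$ elements. A word $w$ has $\len(w)$ letters, and its probability $\mu[w]$ is at least $d^{-\len(w)}$. We reserve $|w|$ for the length of the element it represents. The function $\ell$ is subadditive. We write $\mu^n$ for the law of $R_n$, and $\|\cdot\|$ for the $\ell^1$-norm.

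The inequalities of Chebyshev and Paley--Zygmund give, for $\Pi=\Pi(t)$,
\begin{equation}\label{eq:poi}
\E[\Pi;\Pi\ge2t]\le2,\qquad\E[\Pi;\Pi\le t/2]\le2,\qquad\Pr(\Pi\ge t/2)\gtrsim\min\{1,t\}.
\end{equation}

\subsection{Planting a word}

\begin{lem}\label{lem:plant}
Fix a word $u$ and $k$ disjoint intervals of length $\len(u)$ in $\{1,\dots,n\}$. Overwriting the word $X_1\cdots X_n$ by $u$ on a uniformly chosen one of these intervals changes its law by at most $(d^{\len(u)}/k)^{1/2}$ in norm.
\end{lem}

\begin{proof}
The density of the new law with respect to the old one is an average of $k$ independent variables with mean $1$ and variance at most $1/\mu[u]$.
\end{proof}

Call the walk \textbf{aperiodic} if two words whose lengths differ by $1$ are equal in $S$. The first part of the next lemma is a quantitative form of the zero--two law.

\begin{lem}\label{lem:aper}
For an aperiodic walk:
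\begin{enumerate}
\item $\|\mu^{n+1}-\mu^n\|\lesssim n^{-1/2}$;
\item $\|\mu^n*\delta_a*\mu^n-\mu^{2n}\|\to0$ as $n\to\infty$, uniformly over $|a|\le\frac16\log_dn$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u=v$ in $S$, with $s=\len(u)=\len(v)+1$. Plant $u$ in a word of length $n+1$, and $v$ in a word of length $n$, after a position $is$ with $0\le i<\lfloor n/s\rfloor$. The two resulting laws have the same image in $S$.

(2) Put $s=\lfloor\frac16\log_dn\rfloor$ and $k=\lceil n^{1/3}\rceil$. Planting a shortest word for $a$ shows that $\mu^{2n}$ is within $n^{-1/12}$ of $\frac1k\sum_{i<k}\mu^{n+is}*\delta_a*\mu^{n-is-|a|}$. By (1), each term is within $O(ks/\sqrt n)$ of $\mu^n*\delta_a*\mu^n$.
\end{proof}

\subsection{Finding subgroups}

For $a\in S$, put $H_a=\{z:zS=aS,\ Sz=Sa\}$. Green's theorem \cite[Theorem 2.16]{CP} says that $H_a$ is a group if $a^2\in H_a$. Its identity need not be the identity of $S$. Define the non-decreasing functions
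\[
\rho_a(n)=\Pr(a\notin aR_nS),\qquad\rho'_a(n)=\Pr(a\notin SR_na).
\]

\begin{lem}\label{lem:stable}
\begin{enumerate}
\item If $\nu$ is an average of powers of $\mu$, then $\nu(a)\rho_a(n)$ and $\nu(a)\rho'_a(n)$ are at most $\|\nu*\mu^n-\nu\|$.
\item If $\rho_a(n)=\rho'_a(n)=0$ and $n\ge|a|$, then $H_a$ is a group containing $aB_{n-|a|}a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $I=\{z:a\notin zS\}$ is closed under right multiplication and does not contain $a$. Hence $\nu*\mu^n(I)\ge\nu(I)+\nu(a)\rho_a(n)$. The other bound is symmetric, as $\nu$ commutes with $\mu$.

(2) For $|w|\le n-|a|$ we have $a\in a(wa)S\cap S(aw)a$, so $awa\in H_a$. Taking $w=1$, Green's theorem applies.
\end{proof}

\section{Construction}\label{sec3}

The following is a variant of the Rees matrix construction.

\begin{cons}\label{cons}
Fix a finite alphabet $\Sigma$ and a non-empty word $\mathsf s$, the \textbf{separator}, no two occurrences of which can overlap. A \textbf{block} is a word which ends with $\mathsf s$ and contains it only once. A word containing $\mathsf s$ factors uniquely as $w_0w_1\cdots w_\kappa v$, where the $w_i$ are blocks and $v$ avoids $\mathsf s$. Given a map $\phi$ from the blocks to a commutative monoid $(\mathcal M,+)$, attach to this word the triple
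\[
\bigl(w_0,\ \phi(w_1)+\dots+\phi(w_\kappa),\ v\bigr).
\]
Let $S_\phi$ be the set of all words, where words with equal triples are identified.
\end{cons}

For $z\in\mathcal M$, let $|z|_\phi$ be the least total length of a sequence of blocks whose values add up to $z$. Let $W_0,W_1,\dots$ be the blocks of a uniformly random infinite word; they are i.i.d. Let $W_\kappa$, $\kappa=\kappa(n)$, be the last block completed by time $n$ (with $\kappa=0$ if there is none), and put $\Phi_n=\sum_{i=1}^\kappa\phi(W_i)$.

\begin{prop}\label{prop:cons}
Concatenation makes $S_\phi$ a semigroup generated by $\Sigma$. The simple random walk on it satisfies $\ell(n)\ge1$ and $\ell(n)=\E|\Phi_n|_\phi+O(1)$ for $n\ge1$.
\end{prop}

\begin{proof}
To factor $w_0\cdots w_\kappa v\cdot u$ one only has to factor $vu$. To factor $u\cdot w_0\cdots w_\kappa v$ one only has to factor $uw_0$, which is a concatenation of blocks. In both cases the new triple is determined by the old triple and $u$, so the identification is a congruence. The element with triple $(w_0,z,v)$ has length $\len(w_0)+|z|_\phi+\len(v)$, and no non-empty word represents $1$. Finally, the probability that a random word of length $m$ avoids $\mathsf s$ is exponentially small in $m$.
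\end{proof}

\section{Realization of speed functions}\label{sec4}

In this section we prove the implication (3)$\Rightarrow$(2) of Theorem B. Let $f_k$ be as in (3), with data $\lambda_k,g_k,J_k$, and put $b_k=g_k(1)$. We omit the index $k$ when it is fixed.

Each $f_k$ will come from a counter, whose value $j$ can also be reached by a single block, a \emph{shortcut}. The random word contains shortcuts too, and they perturb the drift and the variance of the counter. Since $g_k$ need not be monotone, we have to compensate for both perturbations.

\subsection{Cost functions}

The function $\bar g(x)=g(\lfloor x\rfloor)+b$ is subadditive on $[0,\infty)$. Hence so is
\[
h_v(x)=\E\,\bar g\bigl(v\Pi(x/v)\bigr),\qquad\tfrac12\le v\le1 .
\]
We have $b\le h_v(x)\le b(1+x)$ and $h_1(\lambda n)=b+f_k(n)$. Let $\Psi$ be the function attached to $\bar g/(2b)$ in the appendix. By Lemma~\ref{lem:gauss},
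\begin{equation}\label{eq:hPsi}
h_v(x)\asymp b\,\Psi(x,vx)\qquad(x\ge1).
\end{equation}
We also have $\Pr(v\Pi(x/v)<x/2)\le4/x$ and $\bar g\le(J+1)b$. Together with the assumptions on $g$, this gives
\begin{equation}\label{eq:h}
h_v(x)\gtrsim\log\bigl(2+\min\{x,J\}/\lambda\bigr)\quad(x\ge0),\qquad h_v(x)\asymp g(J)\quad(x\ge8J).
\end{equation}

\subsection{Counters and shortcuts}

Take $\Sigma=\{\mathsf x,\mathsf y\}$ and $\mathsf s=\mathsf{xxy}$. A random block $W$ has mean length $8$, and equals a given block of length $l$ with probability $2^{-l}$. There are at least $2^{\lfloor(l-3)/2\rfloor}$ blocks of length $l\ge3$, since $u\mathsf s$ and $\mathsf yu\mathsf s$ are blocks for all $u\in\{\mathsf{xy},\mathsf{yy}\}^*$. For a non-negative function $\psi$ on the blocks, and $\lambda=\lambda_k$, define
\[
\alpha(\psi)=\frac{8\lambda}{\E\psi(W)},\qquad v(\psi)=1-\frac1{8\lambda}\E\bigl(\alpha(\psi)\psi(W)-\lambda\len(W)\bigr)^2 .
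\]

Fix a large integer $l_*$. The integers $l_k$ defined by $100\lambda_k\le2^{-l_k}<200\lambda_k$ are distinct. Call $k$ \textbf{rare} if $l_k\ge l_*$, and in this case let $\psi_{k,1}$ be the indicator of a block $u_k$ of length $l_k$. For the finitely many other $k$, let $\psi_{k,1}(w)=\len(w)\ind{\len(w)<l_*}$.

Put $J'_k=\lceil16J_k/\alpha(\psi_{k,1})\rceil$. Recursively, for each integer $1\le j\le J'_k$, choose a block $u_{k,j}$ with
\begin{equation}\label{eq:short}
\len(u_{k,j})=l_*+\Bigl\lceil100\log(2+j/\lambda_k)+h_{v(\psi_{k,j})}\bigl(\alpha(\psi_{k,j})j\bigr)\Bigr\rceil,
\end{equation}
and set $\psi_{k,j+1}=\psi_{k,j}+j\ind{u_{k,j}}$. Finally, let $\phi_k=\sup_j\psi_{k,j}$.

\begin{lem}\label{lem:param}
If $l_*$ is large, then all the blocks $u_k,u_{k,j}$ can be chosen distinct, and for $\psi=\psi_{k,j}$ or $\psi=\phi_k$,
\[
\tfrac12\le v(\psi)\le1,\qquad\tfrac12\alpha(\psi_{k,1})\le\alpha(\psi)\asymp1,\qquad\E\psi(W)^{20}\lesssim\lambda_k .
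\]
Moreover, $\alpha(\psi_{k,j})=\alpha(\phi_k)+O(1/j)$ and $v(\psi_{k,j})=v(\phi_k)+O(1/j)$.
\end{lem}

\begin{proof}
A shortcut $u_{k,j}$ of length $l$ has $j\le\lambda_k2^{l/100}$. So at most $1+2\lambda_02^{l/100}$ blocks of length $l\ge l_*$ are requested, and enough are available. From \eqref{eq:short} and $l2^{-l}\le2^{1-l/2}$ we get
\begin{equation}\label{eq:tail}
\sum_{i\ge j}i^{20}\len(u_{k,i})2^{-\len(u_{k,i})}\le4\lambda_0^{49}2^{-l_*/2}\,\frac{\lambda_k}j .
\end{equation}
This gives the bounds on $\alpha(\psi)$ and $\E\psi^{20}$. If $k$ is rare, it also gives $\E\psi^2\le2\E\psi$, and $\alpha(\psi)\le0.08$. Hence $1-v(\psi)\le2\alpha(\psi)+\lambda_k\E\len(W)^2\le\frac12$. For the other $k$, we have $\psi(W)\to\len(W)$ in $L^2$ as $l_*\to\infty$, uniformly in $k$ and $j$. Hence
\[
1-v(\psi)\le\tfrac{\lambda_0}8\E\bigl(8\psi(W)/\E\psi(W)-\len(W)\bigr)^2\le\tfrac12 .
\]
These bounds for $\psi_{k,j}$ involve only earlier shortcuts, so the recursion is well defined. Finally, by \eqref{eq:tail}, passing from $\psi_{k,j}$ to $\phi_k$ changes $\E\psi$, $\E\psi^2$ and $\E[\psi\len]$ by $O(\lambda_k/j)$. This proves the last claim.
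\end{proof}

Let $\mathcal M=\bigoplus_k\mathcal M_k$, where $\mathcal M_k$ is the set of integers $0\le j\le J'_k$ with the operation $\min\{i+j,J'_k\}$. Let $\phi(w)=(\min\{\phi_k(w),J'_k\})_k$. From now on write $\alpha=\alpha(\phi_k)$ and $v=v(\phi_k)$. Define the subadditive function $c_k$ by $c_k(0)=0$ and $c_k(j)=h_v(\alpha j)$ for $j\ge1$.

\begin{lem}\label{lem:metric}
Let $A_{k,n}=\sum_{i=1}^{\kappa(n)}\phi_k(W_i)$. Then $|\Phi_n|_\phi\asymp\sum_kc_k(A_{k,n})$.
\end{lem}

\begin{proof}
By \eqref{eq:hPsi} and Lemmas~\ref{lem:param} and~\ref{lem:gauss}(1), the last term in \eqref{eq:short} is $\asymp c_k(j)$. The other terms are $\lesssim c_k(j)$ by \eqref{eq:h}. So $\len(u_{k,j})\asymp c_k(j)$. Also $\len(u_k)\asymp b_k\asymp c_k(1)$, and $\phi$ is non-zero on only finitely many other blocks. Thus $\len(w)\gtrsim\sum_kc_k(\phi_k(w))$ for every block $w$.

Since $\alpha J'_k\ge8J_k$, \eqref{eq:h} shows that $c_k(j)\asymp c_k(\min\{j,J'_k\})$. By subadditivity we get $|z|_\phi\gtrsim\sum_kc_k(z_k)$ for all $z\in\mathcal M$. The reverse inequality follows by using one shortcut for each non-zero coordinate.
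\end{proof}

\subsection{Speed estimates}

We use the following consequence of a theorem of Sakhanenko \cite{Sa}. If $p>2$ and $\zeta_1,\dots,\zeta_m$ are independent and centered, then their sum can be coupled with a centered Gaussian variable $Y$ of the same variance so that $\E|\sum\zeta_i-Y|^p\le C_p\sum\E|\zeta_i|^p$, where $C_p$ depends only on $p$.

\begin{prop}\label{prop:clock}
We have $\E\,h_v(\alpha A_{k,n})\asymp b_k+f_k(n)$.
\end{prop}

\begin{proof}
Put $t=\lambda n$ and $A=\alpha A_{k,n}$. As $\kappa\le n$, we have $\E A\lesssim t$ and $\E A^2\lesssim t+t^2$. For bounded $t$ both sides are $\asymp b$, so assume that $t$ is large.

The variables $\zeta_i=\alpha\phi_k(W_i)-\lambda\len(W_i)$ are centered, have variance $8\lambda(1-v)$, and satisfy $\E|\zeta_i|^{20}\lesssim\lambda$. Put $m=\lfloor n/8\rfloor$. Each of the following holds outside an event of probability $O(t^{-2})$.
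\begin{itemize}
\item $A=t+\sum_{i=1}^\kappa\zeta_i+O(t^{0.4})$ and $|\kappa-m|\le n^{0.6}$, because block lengths have exponential tails.
\item $|\sum_{i=1}^j\zeta_i-\sum_{i=1}^m\zeta_i|\le t^{0.4}$ whenever $|j-m|\le n^{0.6}$. Indeed, $\lambda n^{0.6}\lesssim t^{0.6}$, so by the inequalities of Doob and Rosenthal the maximum over these $j$ has twentieth moment $O(t^6)$.
\item $\sum_{i=1}^m\zeta_i=\sqrt{(1-v)t}\,\Gamma+O(t^{0.4})$ and $|\Gamma|\le t^{0.1}$, for a standard Gaussian $\Gamma$ provided by Sakhanenko's coupling.
\end{itemize}
When all three hold, \eqref{eq:hPsi} and Lemma~\ref{lem:gauss}(1) give
\[
h_v(A)\asymp b\,\Psi(A,vA)\asymp b\,\Psi\bigl(t+\sqrt{(1-v)t}\,\Gamma,\ vt\bigr).
\]
By Cauchy--Schwarz, the exceptional event contributes $O(b)$ to the expectations of the first and last expressions, and both expressions are always at least $b$. Variances of independent Gaussians add, so $\E h_v(A)\asymp b\,\Psi(t,t)\asymp h_1(t)=b+f_k(n)$.
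\end{proof}

\begin{proof}[Proof of Theorem B, (3)$\Rightarrow$(2)]
The sequence $\eps_k=\lambda_kb_k^2$ is summable. By Proposition~\ref{prop:cons} and Lemma~\ref{lem:metric}, it suffices to show that
\[
\eps_k+\E c_k(A_{k,n})\asymp\eps_k+f_k(n).
\]
For the finitely many $k$ which are not rare, this is Proposition~\ref{prop:clock}.

Let $k$ be rare and $t=\lambda n$. Both $\E c_k(A_{k,n})$ and $f_k(n)$ are $\lesssim bt$, which settles the case $n\le2l_k+6$. For larger $n$, counting occurrences of $\mathsf su_k$ gives $\E A_{k,n}\gtrsim t$. The second moment bound then gives $\Pr(A_{k,n}>0)\gtrsim\min\{1,t\}$. So both quantities are $\gtrsim b\min\{1,t\}$. This proves the claim for $t\le1$ and, together with Proposition~\ref{prop:clock}, for $t\ge1$.
\end{proof}

\begin{exmpl}\label{ex:drop}
Let $N_i=2^{i!}$, $\lambda=1$, $J=\infty$, and for $j\ge1$ put
\[
g(j)=\max\Bigl\{\log(2+j),\ \sup_{i\ge2}\frac j{N_{i-1}}\ind{j<N_i}\Bigr\}.
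\]
This is a supremum of subadditive functions. By \eqref{eq:poi}, the resulting walk satisfies $\ell(N_i/2)\gtrsim N_i^{1-1/i}$ and $\ell(2N_i)\lesssim\log N_i$.
\end{exmpl}

\section{Speed estimates below the logarithm}\label{sec5}

We return to an arbitrary walk. We will show that if $\ell(N)$ is much smaller than $\log N$, then the walk is governed by a finite subgroup, which it leaves at a small constant rate.

\subsection{Leaving a subgroup}\label{sub:leave}

Let $G$ be a subgroup of $S$ with identity $e$. Let $\mathsf e$ be a shortest word for $e$, of length $s\ge0$. Fix an integer $D\ge\max\{1,s\}$, and put $\tau=1/\mu[\mathsf e]\le d^D$ and $\Delta=Dd^D$. Cutting a word into pieces of length $D$ shows that
\begin{equation}\label{eq:wait}
\Pr(X_1\cdots X_n\text{ avoids }\mathsf e)\le\exp(1-n/\Delta).
\end{equation}

Call $i\ge0$ a \textbf{renewal} if $\mathsf eX_1\cdots X_i$ ends with $\mathsf e$. Each $i\ge s$ is a renewal with probability $1/\tau$. The renewals $0=T_0<T_1<\cdots$ cut the random word into i.i.d.\ \textbf{segments} $U_1,U_2,\dots$, whose mean length is $\tau$ by the renewal theorem. The elements $Z_j=eU_j$ lie in $eSe$, and for $T_j\le n<T_{j+1}$,
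\[
eR_ne=Z_1\cdots Z_j\cdot eV_ne,\qquad V_n=X_{T_j+1}\cdots X_n .
\]
Call $U_j$ \textbf{bad} if $Z_j\notin G$, and \textbf{good} otherwise. Put $q=\Pr(Z_1\notin G)$ and $\lambda=q/\tau$. We will repeatedly use the following observation:
\begin{equation}\label{eq:flip}
\text{if exactly one of }z,z'\in eSe\text{ lies in }G\text{, then }zz'\notin G.
\end{equation}

\begin{lem}\label{lem:leave}
\begin{enumerate}
\item If $z\in eSe\setminus G$, then $q\ge d^{-|z|-D}$.
\item $\Pr(eR_ne\notin G)\le\lambda n+2\Delta q$ for all $n\ge0$.
\item For all $K,\delta>0$ there is $\eta=\eta(K,\delta)>0$ such that, if $0<q\Delta^2\le\eta$, then
\[
\Pr(eR_ne\notin G)\ge\tfrac12\bigl(1-\exp(-2K)\bigr)-\delta\qquad\text{for all }n\ge K/\lambda .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) A shortest word for $z$, followed by $\mathsf e$, is a concatenation of segments whose values multiply to $z$. One of them is bad.

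(2) A bad segment ends at a given time with probability at most $q$. If $eV_ne\notin G$ and the next $s$ letters spell $\mathsf e$, then a bad segment ends in $(n,n+s]$. Hence $\Pr(eV_ne\notin G)\le\tau sq\le\Delta q$. The expected number of bad segments starting before time $n$ is at most $(s+n/\tau)q\le\Delta q+\lambda n$.

(3) Let $T_i$ be the first renewal at or after $n-\lceil K/\lambda\rceil$, and put $p_j=\Pr(Z_1\cdots Z_{i+j}\notin G)$. By \eqref{eq:flip}, $p_{j+1}\ge(1-q)p_j+q(1-p_j)$. Hence, for $m=\lceil K/q\rceil$,
\[
p_m\ge\tfrac12\bigl(1-(1-2q)^m\bigr)\ge\tfrac12\bigl(1-\exp(-2K)\bigr).
\]
By \eqref{eq:wait}, the waiting time for $T_i$ and the segment lengths have second moments $O(\Delta^2)$. Put $\theta=\delta/4$. By Chebyshev's inequality, the index of the last renewal up to time $n$ is within $\theta/q$ of $i+m$, except with probability $O_{K,\delta}(q\Delta^2)$. Some segment with index in this window is bad with probability at most $2\theta+q$, and $eV_ne\notin G$ with probability at most $\Delta q$. Outside these three events, $eR_ne\in G$ if and only if $Z_1\cdots Z_{i+m}\in G$.
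\end{proof}

\subsection{A finite subgroup}

In the rest of this section the walk is aperiodic. Write $\Lambda=1+\ell$.

\begin{lem}\label{lem:group}
There is $\eps>0$ with the following property. Suppose that $L=\Lambda(N)\le\eps\log N$, and put $D=12\lceil100L\rceil$. Then there is a subgroup $G\subseteq B_D$, with identity $e$, such that $\Pr(eR_Ne\in G)\ge0.99$ and $q\le N^{-1/3}$.
\end{lem}

\begin{proof}
Note that $N\ge2^{1/\eps}$ is large and that $d^{O(L)}=N^{O(\eps)}$. Put $r=\lceil100L\rceil$, so that $\mu^N(B_r)\ge0.99$, and choose $a\in B_r$ with $\mu^N(a)\ge d^{-r}/3$. By Lemmas~\ref{lem:aper}(1) and~\ref{lem:stable}(1), $\rho_a(2r)$ and $\rho'_a(2r)$ are $O(rd^r/\sqrt N)$. They are therefore smaller than $d^{-2r}$, and so they vanish. Thus $H=H_a$ is a group containing $aB_ra$.

Put $A=H\cap B_{6r}$ and $A'=H\cap B_{12r}$. Let $Y,Y'$ be independent copies of $aR_Na$. With probability at least $0.98$ both lie in $H\cap B_{3r}$, and then $YY'\in A$. For $g\in A'$, Lemma~\ref{lem:aper}(2), applied to $aga$ and to $a^2$, shows that the laws of $YgY'$ and $YY'$ are within $0.01$ of each other. Hence
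\[
\Pr(Y,Y'\in H\text{ and }YgY'\in A)\ge0.95 .
\]
Summing over $g\in A'$ gives $0.95|A'|\le|A|$.

We now use Freiman's argument for sets of small doubling \cite{Fr}. On $H$, the function $\xi(g)=|gA\setminus A|/|A|$ satisfies $\xi(g^{-1})=\xi(g)$ and $\xi(gg')\le\xi(g)+\xi(g')$. Since $A\cup AA\subseteq A'$, we have $\xi\le0.1$ on $A$. If $\xi(g)<1$, then $g\in AA^{-1}$, so $\xi(g)\le0.2$. Therefore $G=\{\xi<1\}=\{\xi\le0.2\}$ is a subgroup containing $A$. The identity $\sum_{g\in G}|gA\cap A|=|A|^2$ gives $|G|<2|A|$, and hence $G=AA\subseteq B_D$. For $w\in B_r$ we have $ewe=a^{-1}(awa)a^{-1}\in G$. Thus $p_n=\Pr(eR_ne\notin G)$ satisfies $p_N\le0.01$.

It remains to bound $q$. Note that $p_n/\tau$ is the probability that $n+s$ is a renewal and $eR_{n+s}\notin G$. Decompose this event according to the last segment $w$. By \eqref{eq:flip},
\[
p_N\ge\sum_{w\text{ good}}\mu[w]\,p_{N-\len(w)}+\sum_{w\text{ bad}}\mu[w]\,(1-p_{N-\len(w)}),
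\]
where the sums are over segments of length at most $N$. Longer segments have total probability at most $\tau/N$, and $|p_{N-l}-p_N|\lesssim l/\sqrt N$ by Lemma~\ref{lem:aper}(1). So
\[
p_N\ge(1-q)p_N+q(1-p_N)-O(\tau/\sqrt N).
\]
That is, $q(1-2p_N)\lesssim\tau/\sqrt N$, which gives $q\le N^{-1/3}$.
\end{proof}

\begin{prop}\label{prop:plateau}
There is $C\ge1$ such that, whenever $L=\Lambda(N)\le C^{-1}\log N$, there are $\beta\ge0$ and $M\in\N\cup\{\infty\}$, $M\ge N$, satisfying:
\begin{enumerate}
\item $C^{-1}\beta n\le\Lambda(n)\le C(L+\beta n)$ for $2^{CL}\le n\le M$;
\item if $M<\infty$ then $\Lambda(M)\ge C^{-1}\log M$, and if $M=\infty$ then $\beta=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $G$ and $D$ from Lemma~\ref{lem:group}. For large $C$ we have $\Delta^2\le\min\{2^{CL},N^{1/10}\}$, so $q\Delta^2$ is as small as we wish. Set
\[
\beta=\tau^{-1}\E[|Z_1|;Z_1\notin G],\qquad M=\lceil1/(4\lambda)\rceil .
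\]
If $q=0$, then $M=\infty$ and $\beta=0$. Otherwise, Lemma~\ref{lem:leave}(3) with $K=\frac14$ gives $\Pr(eR_ne\notin G)\ge0.1$ for all $n\ge M$; in particular $M>N$. By Lemma~\ref{lem:leave}(1), every element of $eSe\setminus G$ has length at least $\log_dM-2D$, and for large $C$ we have $\log_dM\ge8D$. Hence $\ell(M)\ge0.1(\log_dM-4D)\ge0.05\log_dM$, proving (2). We also see that $|Z_j|\ge4D$ if $U_j$ is bad. By Lemma~\ref{lem:leave}(2),
\begin{equation}\label{eq:half}
\Pr(eR_ne\in G)\ge\tfrac12\qquad(0\le n\le M).
\end{equation}
Now let $\Delta^2\le n\le M$.

\emph{The upper bound.} Let $P$ be the shortest prefix of $X_1X_2\cdots$ which ends with $\mathsf e$. If $\len(P)\le N$, write $R_N=PR'$. Conditionally on $P$, we have $eR'e\in G$ with probability at least $\frac12$. In that case $P=R_N(eR'e)^{-1}$ in $S$, so $|P|\le|R_N|+D$. Using \eqref{eq:wait} for the case $\len(P)>N$, we obtain $\E|P|\le2(\ell(N)+D)+O(1)\lesssim L$. Symmetrically, $\E|Q|\lesssim L$, where $Q$ is the shortest suffix beginning with $\mathsf e$ of a left-infinite random word $\cdots X_{n-1}X_n$.

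If $X_1\cdots X_n$ contains $\mathsf e$, then $R_n=PZ_{i+1}\cdots Z_jQ$ for some $i\le j$ with $T_j\le n$. Each run of good factors multiplies to an element of $G\subseteq B_D$. Therefore
\[
|R_n|\le|P|+|Q|+D+2\sum_{j:\,T_{j-1}<n}|Z_j|\ind{Z_j\notin G}.
\]
The sum has expectation at most $(s+n/\tau)\tau\beta\le2\beta n$. Words avoiding $\mathsf e$ contribute $O(1)$ to $\ell(n)$, by \eqref{eq:wait}. So $\Lambda(n)\lesssim L+\beta n$.

\emph{The lower bound.} Let $0\le j\le n/(8\tau)$. With probability at least $\frac12$, the first $j$ segments are good and $T_j\le n/2$. Suppose that, in addition, $U_{j+1}$ is bad and has length at most $n/2$. By \eqref{eq:half}, with conditional probability at least $\frac12$ we then have $eR_ne\in GZ_{j+1}G$, and hence $|R_n|\ge|Z_{j+1}|-2D\ge|Z_{j+1}|/2$. These events are disjoint for distinct $j$. Using \eqref{eq:wait} to remove the truncation, we get
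\[
\ell(n)\ge\frac n{64\tau}\E\bigl[|Z_1|;Z_1\notin G,\ \len(U_1)\le n/2\bigr]\ge\frac{\beta n}{64}-O(1).
\]
As $\Lambda\ge1$, this gives $\beta n\lesssim\Lambda(n)$.
\end{proof}

\begin{cor}\label{cor:mono}
Let $n\le N$. If $\Lambda(N)\le C^{-1}\log n$, then $\Lambda(n)\le2C^2\Lambda(N)$. Consequently, with $c=1/(2C^2)$, we always have $\Lambda(N)\ge c\min\{\Lambda(n),\log n\}$.
\end{cor}

\begin{proof}
Proposition~\ref{prop:plateau}(1) gives $\beta N\le CL$ and $\Lambda(n)\le C(L+\beta N)$.
\end{proof}

\section{Characterization of speed functions}\label{sec6}

\subsection{Smoothness of the speed}

If two consecutive powers of a measure overlap, then the position of the walk does not determine the elapsed time. We show that this forces the speed to be a Gaussian average. We use the notation of the appendix.

\begin{lem}\label{lem:smooth}
Let $\nu$ be a finitely supported probability measure on $S$, and put $F(t)=\sum_a\nu^t(a)|a|$. Suppose that $\nu^r\ge\eps\pi$ and $\nu^{r+1}\ge\eps\pi$ for a probability measure $\pi$, where $r\ge1$ and $0<\eps\le\frac12$. Let $b\ge\max\{1,F(1)\}$ and $v=\eps/(4r+2)$. Then there is a normalized function $g$ such that
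\[
b+F(t)\asymp b\,\Psi_g(t,vt)\qquad(t\in\N),
\]
with constants depending only on $r$ and $\eps$.
\end{lem}

\begin{proof}
Write $\nu^i=\eps\pi+(1-\eps)\pi_i$ for $i=r,r+1$. Take i.i.d.\ triples $(D_j,I_j,Y_j)$ as follows. The duration $D_j$ is uniform on $\{r,r+1\}$, and $I_j$ is an independent Bernoulli variable with mean $\eps$. Given these, $Y_j$ has law $\pi$ if $I_j=1$, and law $\pi_{D_j}$ otherwise. Put $P_j=Y_1\cdots Y_j$, $T_j=\sum_{i\le j}D_i$ and $N_j=\sum_{i\le j}I_i$. Given the durations, $P_j$ has law $\nu^{T_j}$.

Let $\omega$ record all the $I_j$, and those $D_j$ for which $I_j=0$. Put $t_j=\E[T_j\mid\omega]$ and $\varphi_j=b+\E[|P_j|\mid\omega]$. The measures $\pi,\pi_i$ have first moments $O(b)$, so $\varphi_j\lesssim b(j+1)$. Given $\omega$, the variable $T_j-t_j$ is a centered binomial with parameters $(N_j,\frac12)$, independent of $P_j$. Hence
\begin{equation}\label{eq:sum1}
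(b+F(t))\sum_j\Pr(T_j=t)=\sum_j\E\bigl[\varphi_j\Pr(T_j=t\mid\omega)\bigr].
\end{equation}
By the renewal theorem, $\sum_j\Pr(T_j=t)\to1/(r+\frac12)$.

For $x\ge0$ define the stopping time $\kappa(x)=\min\{j\ge0:t_j\ge x-r-1\}$. It satisfies $x-r-1\le t_{\kappa(x)}\le x$. Let $\kappa'(y)$ be the analogous time for the triples which follow $\kappa(x)$. The increments of $t_j$ lie in $[r,r+1]$, so
\[
\kappa(x)+\kappa'(y)\le\kappa(x+y)\le\kappa(x)+\kappa'(y)+2 .
\]
It follows that $g(x)=\bigl(\E|P_{\kappa(x)}|+2\E|Y_1|\bigr)/\bigl(2(r+1)b\bigr)$ is normalized, and
\begin{equation}\label{eq:sum2}
b\,\Psi_g(t,vt)\asymp b+\sum_{j\ge1}\E\Bigl[\varphi_j\int_{t_{j-1}+r+1}^{t_j+r+1}\gamma_{vt}(x-t)\,dx\Bigr].
\end{equation}

For bounded $t$ the lemma is trivial. For large $t$ we compare the sums in \eqref{eq:sum1} and \eqref{eq:sum2}. By the choice of $v$, the variable $N_j/4-vt_j$ is a sum of $j$ bounded centered i.i.d.\ variables. So, except with probability $O(t^{-2})$, it is at most $t^{0.6}$ in absolute value for all $j\le2t$. On this event, for all $j$ with $|t_j-t|\le t^{0.6}$, the de Moivre--Laplace theorem gives
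\[
\Pr(T_j=t\mid\omega)\asymp\gamma_{vt}(t_j-t)\asymp\int_{t_{j-1}+r+1}^{t_j+r+1}\gamma_{vt}(x-t)\,dx .
\]
The terms with $|t_j-t|>t^{0.6}$ contribute $O(b)$ to both sums, by Hoeffding's inequality (only $j\le t$ matters in \eqref{eq:sum1}) and by the Gaussian tail bound. So does the exceptional event.
\end{proof}

\subsection{Chord decompositions}

\begin{defn}
A \textbf{chord decomposition} of $f\colon\N\to[1,\infty)$ is a sequence $1=m_0\le n_0\le m_1\le n_1\le\cdots$, either infinite or ending with a term $\infty$, such that $n_0\ge2$, $n_{k+1}\ge n_k^2$, and, uniformly in $k$:
\begin{itemize}
\item[(D1)] $f(n)\gtrsim\log2n$ for $m_k\le n\le n_k$;
\item[(D2)] $f(n)\asymp\log n_k+\frac n{m_{k+1}}\log m_{k+1}$ for $n_k\le n\le m_{k+1}$, where the second term is $0$ if $m_{k+1}=\infty$;
\item[(D3)] $f(n)\asymp\log2m_k+\E g_k(\Pi(\lambda_kn))$ for $n\ge m_k$, where $\lambda_k\asymp1/m_k$, $\lambda_{k+1}\le\lambda_k/2$, and $g_k\ge0$ is subadditive with $g_k(0)=0$ and $g_k(1)\lesssim\log2m_k$.
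\end{itemize}
\end{defn}

\begin{prop}\label{prop:chord}
For an aperiodic walk, $\Lambda=1+\ell$ has a chord decomposition whose finite terms are integers.
\end{prop}

\begin{proof}
Let $C,c$ be as in Corollary~\ref{cor:mono}. Fix a small $\eps_0\le1/(2C)$, and put $\eps_1=c\eps_0/4$. Given $m_k$, let $n_k$ be the first $n\ge m_k$ with $\Lambda(n)\le\eps_1\log n$. Let $m_{k+1}$ be the largest $m$ such that $\Lambda(n)\le\eps_0\log n$ for all $n_k\le n\le m$. Either may be infinite.

Let $m=m_k<\infty$ with $k\ge1$. Then $2\Lambda(m)\ge\Lambda(m+1)>\eps_0\log m$. By Corollary~\ref{cor:mono},
\begin{equation}\label{eq:floor}
\Lambda(n)>2\eps_1\log m_k\qquad(n\ge m_k).
\end{equation}
Hence $n_k\ge m_k^2\ge n_{k-1}^2$. Property (D1) holds by definition for $n<n_k$, and at $n_k$ by Corollary~\ref{cor:mono} applied to $n_k-1$ and $n_k$.

For (D2), apply Proposition~\ref{prop:plateau} with $N=n_k$, so that $L\asymp\log n_k$. Part (2) shows that $m_{k+1}\le M$, and that $\beta=0$ if $m_{k+1}=\infty$. Part (1) and Corollary~\ref{cor:mono} give $\Lambda(n)\asymp\log n_k+\beta n$ for $n_k\le n\le m_{k+1}$. If $m_{k+1}<\infty$, then in particular $\log m_{k+1}\asymp\log n_k+\beta m_{k+1}$. Multiplying by $n/m_{k+1}$ and adding $\log n_k$ gives (D2).

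For (D3), put $m=m_k$ and $b=\log2m$. We claim that
\begin{equation}\label{eq:smooth}
\Lambda(n)\asymp b\,\Psi_g(n/m,vn/m)\qquad(n\ge m)
\end{equation}
for some normalized $g$ and some $v\le1$, with $v=\frac1{20}$ if $k\ge1$. For $k=0$ this is Lemma~\ref{lem:smooth} with $\nu=\mu$, whose hypothesis holds by aperiodicity.

Let $k\ge1$. Since $\eps_0$ is small, $m$ is large and $|R_m|\le\frac16\log_dm$ with probability at least $\frac34$. Writing $\mu^{3m}=\sum_a\mu^m(a)\,\mu^m*\delta_a*\mu^m$, Lemma~\ref{lem:aper}(2) gives $\|\mu^{3m}-\mu^{2m}\|\le1$. So Lemma~\ref{lem:smooth} applies with $\nu=\mu^m$, $r=2$ and $\eps=\frac12$. By Corollary~\ref{cor:mono}, $\ell\lesssim b$ on $[\sqrt m,m]$, and hence on $[m,2m]$ by subadditivity. Therefore, for $t=\lfloor n/m\rfloor$,
\[
\ell((t+2)m)-O(b)\le\ell(n)\le\ell((t-1)m)+O(b).
\]
Together with \eqref{eq:floor} and Lemma~\ref{lem:gauss}(1), this proves \eqref{eq:smooth}.

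By Lemma~\ref{lem:gauss}(2), property (D3) now holds with $\lambda_k=1/(vm_k)$ and $g_k(j)=b\,g(vj)$ for $j\ge1$. We have $\lambda_{k+1}\le\lambda_k/2$ because $m_1$ is large and $m_{k+1}\ge m_k^2$.
\end{proof}

\begin{prop}\label{prop:sum}
A function with a chord decomposition satisfies condition (3) of Theorem B.
\end{prop}

\begin{proof}
Put $b_k=\log(2+1/\lambda_k)\asymp\log2m_k$ and $J_k=\lceil2\lambda_kn_k\rceil$. Multiplying all the $g_k$ by one constant, assume that $g_k(1)\le b_k$. Set $\hat g_k(0)=0$ and
\[
\hat g_k(j)=\max\bigl\{g_k(j)\ind{j<J_k},\ \log(2+\min\{j,J_k\}/\lambda_k)\bigr\}\qquad(j\ge1).
\]
This function is subadditive, so $f_k(n)=\E\hat g_k(\Pi)$, with $\Pi=\Pi(\lambda_kn)$, is elementary. We claim that
\[
f_k(n)\asymp\begin{cases}b_kn/m_k,&n\le m_k,\\ f(n),&m_k\le n\le n_k,\\ \log n_k,&n\ge n_k.\end{cases}
\]
The first case follows from $b_k\ind{j\ge1}\le\hat g_k(j)\le b_kj$. In the second case, the upper bound follows from (D1), (D3) and Jensen's inequality. The lower bound follows from (D3), since $f_k(n)\gtrsim b_k$ and, by \eqref{eq:poi}, $\E[g_k(\Pi);\Pi\ge J_k]\le2b_k$.

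In the third case, the logarithmic term of $\hat g_k$ contributes $\asymp\log n_k$, by \eqref{eq:poi}. The other term contributes at most $2b_k$ if $n\ge2J_k/\lambda_k$, again by \eqref{eq:poi}. For the remaining $n$ we have $n\asymp n_k$, and the contribution is $\lesssim f(n)$. Here $f(n)\lesssim\log n_k$, by (D2) if $n\le m_{k+1}$, and by (D3) for the index $k+1$ otherwise. This proves the claim.

Finally, $\sum_{i\le k}\log n_i\le2\log n_k$ and $\sum_{i>k}b_i/m_i\lesssim b_{k+1}/m_{k+1}$. So $1+\sum_if_i\asymp f$, on $[m_k,n_k]$ by (D1), and on $[n_k,m_{k+1}]$ by (D2).
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
The implication (2)$\Rightarrow$(1) is trivial, and (3)$\Rightarrow$(2) was proved in Section~\ref{sec4}. Assume (1). The differences $\len(u)-\len(u')$, over pairs of words which are equal in $S$, form a subgroup $p\Z$ of $\Z$. If $p=0$, then $\ell(n)=n$, and (3) holds with $\lambda=1$ and $g(j)=j\log3$.

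If $p\ge1$, then the walk with step $\mu^p$, on the semigroup generated by $\Sigma^p$, is aperiodic and has speed $\ell(pn)/p$. By Propositions~\ref{prop:chord} and~\ref{prop:sum}, $1+\ell(pn)\asymp F(n)$, where $F=1+\sum f_k$ is as in (3). For real $0\le x\le y\le x+1$ we have
\[
\exp(-\lambda_0)f_k(x)\le f_k(y)\le f_k(x)+\lambda_kg_k(1),
\]
so $F(x)\asymp F(y)$. Since $\ell(p\lceil n/p\rceil)-p\le\ell(n)\le\ell(p\lfloor n/p\rfloor)+p$, we get $1+\ell(n)\asymp F(n/p)$. Now replace $g_k(j)$, for $j\ge1$, by its maximum with $\log(2+p\min\{j,J_k\}/\lambda_k)$. This changes it by a bounded factor, and makes $n\mapsto f_k(n/p)$ elementary of rate $\lambda_k/p$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $f$ is non-decreasing and realizable. Subadditivity of $\ell$ gives
\begin{equation}\label{eq:quasi}
f(n')\lesssim(1+n'/n)f(n)\qquad\text{for all }n,n'.
\end{equation}
In particular $f(pn)\asymp f(n)$ for each fixed $p\ge1$. So, as in the previous proof, either $f(n)\asymp n$ and we take $h(t)=1+t$, or $f$ has a chord decomposition with integer terms.

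In the latter case let $E=\N\cap\bigcup_k[m_k,n_k]$, and choose $K$ with $Kf(n)\ge\log2n$ on $E$. Let $h\colon[0,\infty)\to[1,\infty)$ be the least concave function which dominates $Kf$ on $E$. By \eqref{eq:quasi}, it exists and $h\lesssim f$. For $n_k\le n\le m_{k+1}$, concavity gives $h(n)\ge h(n_k)$ and, if $m_{k+1}<\infty$, also $h(n)\ge\frac n{m_{k+1}}h(m_{k+1})$. So $h\gtrsim f$ by (D2). By minimality, $h$ is affine on every interval disjoint from $E$, and hence on every interval on which $h(t)<\log t$.

Conversely, let $h$ be as in the theorem. On each component $(a,b)$ of $\{t:h(t)<\log t\}$, the graph of $h$ is a chord of the logarithm, or a horizontal ray if $b=\infty$; note that $a\ge2$. If $b\le a^2$, then $h(t)\ge\frac12\log t$ on the component. Enumerate the other components, in order, as $(n_k,m_{k+1})$, ending the sequence with $\infty$ if necessary. Then (D1) and (D2) hold for $h$. For (D3), take $\lambda_k=1/m_k$ and $g_k(j)=h(jm_k)$ for $j\ge1$. The upper bound is Jensen's inequality, and the lower bound follows from \eqref{eq:poi} and $h(n/2)\ge h(n)/2$. By Proposition~\ref{prop:sum} and Theorem B, $h$ is realizable.
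\end{proof}

\section{Bounded speed and the logarithmic gap}\label{sec7}

We now prove Theorem C. Suppose first that $aSa$ is finite, and fix a word for $a$. Except with exponentially small probability, its first and last occurrences in $X_1\cdots X_n$ exist and are disjoint. Then $R_n\in u(aSa)u'$, where the lengths of the words $u,u'$ have exponential tails. So the speed is bounded.

Suppose now that $\limsup\ell(n)/\log_dn<\frac12$; we must find $a$ with $aSa$ finite. Fix $0<\delta<\frac12$ such that $\max_{i\le n}\ell(i)\le(\frac12-\delta)\log_dn$ for all large $n$. By Markov's inequality, for all large $n$,
\begin{equation}\label{eq:star}
\Pr\bigl(|R_i|\le\tfrac{1-\delta}2\log_dn\bigr)\ge\delta\qquad(0\le i\le n).
\end{equation}

\begin{lem}
There is an idempotent $e$ such that $H=eSe$ is a group.
\end{lem}

\begin{proof}
Let $t$ be large and $\nu=t^{-2}\sum_{i<t^2}\mu^i$. By \eqref{eq:star}, there is $a=a_t$ with $|a|\le(1-\delta)\log_dt$ and $\nu(a)\ge\frac\delta2t^{\delta-1}$. Since $\|\nu*\mu^{3t}-\nu\|\le6/t$, Lemma~\ref{lem:stable}(1) shows that $\rho_a(3t)$ and $\rho'_a(3t)$ are $o(1)$ as $t\to\infty$.

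We claim that if $|b|\le(1-\delta)\log_dt$ and $\rho'_b(t)\le\frac14$, then $\rho_b(2t)=o(1)$, uniformly in $b$. Let $\mathsf a,\mathsf b$ be shortest words for $a,b$, and put $l=\lceil\log_dt\rceil$. Let $U$ be a random word whose length is uniform on $\{il:0\le i<\lfloor t/l\rfloor\}$, and let $R'$ be an independent random word of length $2t$. Extend $\mathsf aU$ by random letters on the left to length $t$, and extend $U\mathsf bR'$ on the right to length $3t$. By Lemma~\ref{lem:plant}, the law of each resulting word is within $o(1)$ of that of a random word. Hence
\[
\Pr(b\in SaUb)\ge\tfrac34-o(1),\qquad\Pr(a\notin aUbR'S)\le\rho_a(3t)+o(1)=o(1).
\]
If $b=zaUb$ and $a=aUbR'z'$, then $b=z(aUbR'z')Ub=bR'z'Ub$, so $b\in bR'S$. As $U$ and $R'$ are independent, it follows that $\Pr(b\in SaUb)\,\rho_b(2t)=o(1)$. This proves the claim. It also holds with $\rho$ and $\rho'$ interchanged.

Take $b=a_{t_0}$ for a large $t_0$, and apply the claim successively with $t=2^it_0$. We find that $\rho_b(2^it_0)$ and $\rho'_b(2^it_0)$ stay below $\frac14$ and tend to $0$. Being non-decreasing, $\rho_b$ and $\rho'_b$ vanish identically. By Lemma~\ref{lem:stable}(2), $H_b$ is a group containing $bSb$. Its identity $e$ satisfies $eSe=b^{-1}(bSb)b^{-1}\subseteq H_b\subseteq eSe$.
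\end{proof}

We use the notation of Section~\ref{sub:leave} for this fixed $e$.

\begin{lem}
The group $H$ is finitely generated.
\end{lem}

\begin{proof}
Let $G_r$ be the subgroup generated by $H\cap B_r$, and put $q_r=\Pr(Z_1\notin G_r)$. Then $q_r\to0$. If $H$ is not finitely generated, then $G_{r+1}\ne G_r$ for infinitely many $r$, and for these $r$ Lemma~\ref{lem:leave}(1) gives $q_r\ge d^{-r-1-D}$. Fix a large $K$ and put $n=\lceil K\tau d^{r+1+D}\rceil$. For large such $r$, Lemma~\ref{lem:leave}(3) gives $\Pr(eR_ne\notin G_r)\ge\frac{1-\delta}2$. Hence $\ell(n)\ge\frac{1-\delta}2(r-2D)$. As $\log_dn=r+O(1)$, this contradicts the choice of $\delta$.
\end{proof}

\begin{lem}
The group $H$ is finite.
\end{lem}

\begin{proof}
Suppose not. Let $\sigma$ be the law of $Z_1$. As in the proof of Lemma~\ref{lem:leave}(1), its support generates $H$, and hence so does a finite subset $\Sigma_0$ of the support.

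We first recall the standard Nash-type estimate for $\bar\sigma=(\delta_e+\sigma)/2$. Put $F=\bar\sigma^j$ and $u_j=\|F\|_2^2\le\|F\|_\infty$. By convexity and the parallelogram law,
\[
u_j-u_{j+1}\ge\tfrac14\sum_g\sigma(g)\|F-F*\delta_g\|_2^2 .
\]
Sum the increments of $F^2$ along a ray in the Cayley graph of $(H,\Sigma_0)$ which starts at a maximum of $F$. By Cauchy--Schwarz,
\[
u_j^2\le\|F\|_\infty^2\le2\|F\|_2\Bigl(\sum_{g\in\Sigma_0}\|F-F*\delta_g\|_2^2\Bigr)^{1/2}.
\]
Thus $u_j^3\lesssim u_j-u_{j+1}$, and so $u_j\lesssim j^{-1/2}$. The binomial expansion gives $\sum_{j\le n}\sigma^j\le2\sum_{j\le4n}\bar\sigma^j$. Therefore $\sum_{j\le n}\sigma^j(B)\lesssim|B|^{1/2}n^{3/4}$ for every finite set $B$.

Put $r=\frac{1-\delta}2\log_dn$. If $T_{j-1}\le i<T_j$, then $|Z_1\cdots Z_j|\le D+|R_i|+\len(U_j)$. So, for every fixed $K$,
\[
\sum_{i<n}\Pr(|R_i|\le r)\le K\sum_{j\le n}\sigma^j(B_{D+r+K})+n\,\E[\len(U_1);\len(U_1)>K].
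\]
The first term is $O_K(n^{1-\delta/4})$, and the second is less than $\delta n/2$ for large $K$. This contradicts \eqref{eq:star}.
\end{proof}

Thus $eSe$ is finite, which proves the dichotomy in Theorem C. It remains to show that the constant is attained.

\begin{exmpl}
Let $\Sigma$ have $d$ letters, among them $\mathsf x$ and $\mathsf y$. Apply Construction~\ref{cons} with $\mathsf s=\mathsf x$ and $\mathcal M=\bigoplus_{k\ge1}\Z/2\Z$. Put $l_k=2^{2^k}$, and let $\phi$ send $u_k=\mathsf y^{l_k-1}\mathsf x$ to the $k$-th basis vector, and all other blocks to $0$. For each $a$, the elements $a\mathsf xu_ka$ are distinct, so $aS_\phi a$ is infinite. Hence $\limsup\ell(n)/\log_dn\ge\frac12$.

By Proposition~\ref{prop:cons}, $\ell(n)=\sum_kl_kp_k+O(1)$, where $p_k\le nd^{-l_k}$ is the probability that $u_k$ appears an odd number of times among $W_1,\dots,W_{\kappa(n)}$. Let $k$ be the largest index with $l_k\le2\log_dn$. The other indices contribute $o(\log n)$ in total.

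Fix $\eps>0$. If $l_k\ge(1+\eps)\log_dn$, then $l_kp_k=o(1)$. If $l_k\le(\frac12+\eps)\log_dn$, we use $p_k\le1$. In the remaining case, $d^{-l_k}\le n^{-1/2-\eps}$. Since $|\kappa(n)-n/d|\le n^{(1+\eps)/2}$ with probability $1-o(1)$, replacing $\kappa(n)$ by $\lfloor n/d\rfloor$ changes $p_k$ by $o(1)$. A binomial variable with success probability at most $\frac12$ is odd with probability at most $\frac12$, so $p_k\le\frac12+o(1)$. In all cases $\ell(n)\le(\frac12+\eps+o(1))\log_dn$. Therefore $\limsup\ell(n)/\log_dn=\frac12$.
\end{exmpl}

\appendix
\section{Gaussian averages of subadditive functions}

Call a measurable function $g\colon[0,\infty)\to[0,\infty)$ \textbf{normalized} if it is subadditive and at most $1$ on $[0,1]$. Extend it by $0$ to the negative reals. Then $g(x)\le1+|x|$, and $g(y)\le g(x)+1$ for $x\le y\le x+1$. Let $\gamma_V$ be the centered Gaussian density with variance $V$, and put
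\[
\Psi_g(x,V)=1+\int g(y)\gamma_V(y-x)\,dy .
\]

\begin{lem}\label{lem:gauss}
Let $g$ be normalized and $K,t\ge1$. The following hold with constants depending only on $K$.
\begin{enumerate}
\item If $|x|\le Kt$, $V,V'\in[t/K,Kt]$, $|x-x'|\le Kt^{0.4}$ and $|V-V'|\le Kt^{0.6}$, then $\Psi_g(x,V)\asymp\Psi_g(x',V')$.
\item If $1/K\le v\le1$, then $1+\E\,g(v\Pi(t/v))\asymp\Psi_g(t,vt)$.
\end{enumerate}
\end{lem}

\begin{proof}
All the quantities are at least $1$, and they are bounded when $t$ is bounded. So we may assume that $t$ is large, and ignore additive errors $O(1)$.

(1) For $|y-x|\le t^{0.6}$ we have $(y-x)^2/V-(y-x')^2/V'=O(1)$, so the two densities are comparable there. The remaining $y$ contribute $O(1)$ to each integral.

(2) Again only the range $|y-t|\le t^{0.6}$ matters. For $y\in v\Z$ in this range and $|z-y|\le v$, Stirling's formula gives $\Pr(v\Pi(t/v)=y)\asymp\gamma_{vt}(z-t)$. Moreover, $g(z)\ge g(y)-1$ for $z\in[y-v,y]$, and $g(z)\le g(y)+1$ for $z\in[y,y+v]$. Integrating over the intervals of the first kind gives one inequality, and integrating over those of the second kind gives the other.
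\end{proof}

\end{document}
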